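\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\ipk}{ipk}
\DeclareMathOperator{\lpk}{lpk}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\std}{std}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Two-sided permutation statistics via sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang found two formulas for the joint distribution of the peak
and descent numbers of a permutation and of its inverse: a generating
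function, and an expansion in products of Eulerian polynomials. Their proof
goes through ribbon Schur functions, Foulkes's theorem, and plethysm. We
prove both formulas from the definitions, by sorting a multiset of pairs of
integers and summing geometric series. Changing the range of the integers
gives their generating functions for left peaks and up-down runs, as well
as the Garsia--Gessel formula.
\end{abstract}

\noindent{\small\textbf{Keywords:} permutation statistics, descents, peaks,
Eulerian polynomials, enriched $P$-partitions, standardization}

\tableofcontents

\section{Introduction}

Write $\Sym_n$ for the set of permutations of $[n]\coloneqq\{1,\dots,n\}$.
An index $k\in[n-1]$ is a \textit{descent} of $\pi\in\Sym_n$ when
$\pi(k)>\pi(k+1)$, and an \textit{ascent} otherwise. A \textit{peak} is a
descent $k$ such that $k-1$ is an ascent. The numbers of descents and peaks
of $\pi$ are denoted $\des(\pi)$ and $\pk(\pi)$, and those of $\pi^{-1}$ are
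denoted $\ides(\pi)$ and $\ipk(\pi)$. For $n\geq1$, the ordinary and
two-sided \textit{Eulerian polynomials} are
\[
A_n(s)\coloneqq\sum_{\pi\in\Sym_n}s^{\des(\pi)+1}
\quad\text{and}\quad
A_n(s,t)\coloneqq\sum_{\pi\in\Sym_n}s^{\des(\pi)+1}t^{\ides(\pi)+1}.
\]
In 1966, Carlitz, Roselle, and Scoville \cite{CRS} showed that
\begin{equation}\label{e-crs}
\frac{A_n(s,t)}{(1-s)^{n+1}(1-t)^{n+1}}
=\sum_{i,j=0}^{\infty}\binom{ij+n-1}{n}s^it^j.
\end{equation}
Garsia and Gessel \cite{GG} refined this by the major index. The binomial
coefficient counts multisets of $n$ cells of an $i\times j$ grid, and
Petersen \cite{Pet13} based an elementary proof of \eqref{e-crs} on this
interpretation.

Gessel and Zhuang \cite[Theorem 3.1]{GZ} extended \eqref{e-crs} to the joint
distribution of $\pk$, $\ipk$, $\des$, and $\ides$, and expanded that
distribution in products of Eulerian polynomials. Their result, restated
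here as Theorem \ref{t-main}, is our subject. They prove it by evaluating a
scalar product of symmetric functions in three ways. The first evaluation
needs a ribbon expansion and Foulkes's theorem \cite{Fou}, the second needs
two lemmas on plethysm, and the third needs a power sum expansion. The
expansions and the plethystic identities come from \cite{GZ20}.

More recently, \"Ozdemir \cite{Ozd} derived the generating function for the
special case $(\pk,\ipk)$ from two results on enriched $P$-partitions:
Stembridge's formula for the enriched order polynomial of a permutation
\cite{Ste}, and Petersen's convolution identity \cite{Pet07}. The method
behind the latter splits the solutions of a system of inequalities into
$2^{n-1}$ classes and expands each class over the linear extensions of a
zig-zag poset.

\subsection{Peaks and parity}

We prove the full theorem without any of these tools. The generating function
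of Gessel and Zhuang is built from powers of
\begin{equation}\label{e-K}
K\coloneqq\frac{(1+yx)(1+zx)}{(1-yzx)(1-x)},
\end{equation}
and $K^{ij}$ counts multisets of pairs $(a,b)\in[2i]\times[2j]$ in which no
pair with odd sum is repeated. Sorting such a multiset produces a permutation
$\pi$ and two weakly increasing words, one constrained by $\pi$ and the other
by $\pi^{-1}$. The generating function for each of these words is a product
with one factor per position, and the statistics can be read off from the
factors.

The objects involved are known. The words are Stembridge's enriched
$P$-partitions of a chain \cite{Ste}, weighted as by Grinberg and Vassilieva
\cite{GV}. Sorting pairs to obtain a permutation is the idea of bipartite
$P$-partitions \cite{GG,Ges}. The alternating order that we put on pairs
appears in \cite{Pet07} and, as a rule for composing shuffles, in the work of
Diaconis, Fulman, and Holmes \cite[Section 4.1]{DFH}. Lemma \ref{l-sort} is a
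weighted form of Petersen's convolution at the identity permutation, and its
right-hand side is the kernel of the super Cauchy identity \cite{BR}. Lemma
\ref{l-gaps} is Stembridge's when $y=1$. For general $y$ it is a form of the
ribbon expansion mentioned above, and our proof is related to Zhuang's
argument with barred and underlined words \cite{Zhu}.

What we contribute is the direct route through these two lemmas, with short
proofs of both. Two observations keep them short. Writing the rule for ties
as an extra lexicographic coordinate reduces the first lemma to one
substitution, with no cases and no posets. In the second, each constraint
involves the parity of only one letter, so the parities can be summed over
independently.

\subsection{Outline}

Section \ref{s-words} proves the two lemmas, and Section \ref{ss-main}
deduces both parts of the theorem. That is the entire proof, and it relies on
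no cited result. The rest of the paper gives consequences: product formulas
for the two-sided Eulerian and peak polynomials in Section \ref{ss-prod}, and
generating functions for three further statistics in Section \ref{s-other}.

\section{Words that fit a permutation}\label{s-words}

An \textit{alphabet} is a finite set of integers, each carrying a weight in a
commutative ring. The weight of a word is the product of the weights of its
letters. Tuples of integers are always compared lexicographically. A word
$a_1\cdots a_n$ \textit{fits} $\pi\in\Sym_n$ if
\begin{equation}\label{e-fit}
\bigl(a_1,(-1)^{a_1}\pi(1)\bigr)<\bigl(a_2,(-1)^{a_2}\pi(2)\bigr)<\cdots<
\bigl(a_n,(-1)^{a_n}\pi(n)\bigr).
\end{equation}
In other words, the word is weakly increasing, an even letter may repeat only
across an ascent of $\pi$, and an odd letter only across a descent. Let
$F_\pi(\cA)$ be the total weight of the words over the alphabet $\cA$ that
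fit $\pi$. This is $1$ when $n=0$.

\subsection{Sorting pairs}

\begin{lem}\label{l-sort}
Let $\cA$ and $\cB$ be alphabets with weights $u_a$ and $v_b$. Then
\[
\sum_{n=0}^{\infty}x^n\sum_{\pi\in\Sym_n}F_\pi(\cA)F_{\pi^{-1}}(\cB)
=\prod_{\substack{(a,b)\in\cA\times\cB\\a+b\text{ even}}}\frac{1}{1-u_av_bx}
\prod_{\substack{(a,b)\in\cA\times\cB\\a+b\text{ odd}}}(1+u_av_bx).
\]
\end{lem}

\begin{proof}
For any word $\mathbf b=b_1\cdots b_n$ over $\cB$, the $n$ pairs
$(b_k,(-1)^{b_k}k)$ are distinct. Let $\std(\mathbf b)\in\Sym_n$ send $k$ to
the rank of the $k$th pair, the smallest having rank $1$. Then
$\std(\mathbf b)=\pi$ means that the pairs increase as $k$ runs through
$\pi^{-1}(1),\dots,\pi^{-1}(n)$, that is, that
$b_{\pi^{-1}(1)}\cdots b_{\pi^{-1}(n)}$ fits $\pi^{-1}$. Permuting the
positions of a word preserves its weight, so
\begin{equation}\label{e-std}
F_{\pi^{-1}}(\cB)=\sum_{\std(\mathbf b)=\pi}v_{b_1}\cdots v_{b_n}.
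\end{equation}
The coefficient of $x^n$ on the left-hand side of the lemma is therefore the
total weight of all $(\mathbf a,\mathbf b)\in\cA^n\times\cB^n$ such that
$\mathbf a$ fits $\std(\mathbf b)$.

Take $\pi=\std(\mathbf b)$ in \eqref{e-fit} and replace $\pi(k)$ by the pair
whose rank it is. No comparison changes, since negation reverses the order of
pairs just as it reverses the order of integers. Hence $\mathbf a$ fits
$\std(\mathbf b)$ if and only if the triples
\[
\bigl(a_k,\ (-1)^{a_k}b_k,\ (-1)^{a_k+b_k}k\bigr)
\]
increase with $k$. Order the elements $(a,b)$ of $\cA\times\cB$ totally by
the key $(a,(-1)^ab)$. The condition now says that
$(a_1,b_1),\dots,(a_n,b_n)$ is weakly increasing and that only pairs with
even sum are repeated. Such lists are the sorted multisets on $\cA\times\cB$
with no repeated pair of odd sum, and the right-hand side counts these
multisets.
\end{proof}

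For example, the sorted multiset $(1,2),(1,1),(1,1),(2,2),(3,1)$ has
$\mathbf a=11123$ and $\mathbf b=21121$, so $\pi=\std(\mathbf b)=43251$. The
word $11123$ fits $\pi$, and the rearrangement $11122$ of $\mathbf b$ fits
$\pi^{-1}=53214$.

\subsection{The generating function for one permutation}

Let $[2i]_y$ be the alphabet $\{1,\dots,2i\}$ in which odd letters have
weight $y$ and even letters have weight $1$, and put
\[
W_\pi(y,s)\coloneqq\sum_{i=0}^{\infty}F_\pi([2i]_y)s^i.
\]

\begin{lem}\label{l-gaps}
For $n\geq1$ and $\pi\in\Sym_n$,
\[
W_\pi(y,s)=\frac{1}{1+y}\left(\frac{1+ys}{1-s}\right)^{n+1}
\left(\frac{(1+y)^2s}{(y+s)(1+ys)}\right)^{\pk(\pi)+1}
\left(\frac{y+s}{1+ys}\right)^{\des(\pi)+1}.
\]
\end{lem}

\begin{proof}
Write $a_k=2h_k-\delta_k$ with $\delta_k\in\{0,1\}$, so that $a_k$ has weight
$y^{\delta_k}$. The $k$th inequality in \eqref{e-fit} holds if $h_k<h_{k+1}$
and fails if $h_k>h_{k+1}$. If $h_k=h_{k+1}$, it says that
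$(\delta_k,\delta_{k+1})$ is $(1,0)$ or $(0,0)$ at an ascent, and $(1,0)$ or
$(1,1)$ at a descent. It is thus equivalent to
\begin{equation}\label{e-gap}
h_{k+1}-h_k\geq
\begin{cases}
\delta_{k+1},&\text{if $k$ is an ascent,}\\
1-\delta_k,&\text{if $k$ is a descent.}
\end{cases}
\end{equation}
For fixed $\delta_1,\dots,\delta_n$, choosing $i$ and a word over $[2i]$ that
fits $\pi$ amounts to choosing the $n+1$ integers
\[
g_0=h_1,\qquad g_k=h_{k+1}-h_k\quad(0<k<n),\qquad g_n=i-h_n,
\]
whose sum is $i$, subject only to the lower bounds $g_0\geq1$,
\eqref{e-gap}, and $g_n\geq0$.

Let $L_k=1$ if $k-1$ is an ascent and $R_k=1$ if $k$ is a descent, each being
$0$ otherwise; in particular $L_1=R_n=0$. The lower bounds add up to
$1+\sum_{k=1}^n\bigl(L_k\delta_k+R_k(1-\delta_k)\bigr)$. Summing a geometric
series for each $g_k$, and then summing over each $\delta_k$, we get
\begin{equation}\label{e-prod}
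W_\pi(y,s)=\frac{s}{(1-s)^{n+1}}\prod_{k=1}^{n}\bigl(ys^{L_k}+s^{R_k}\bigr).
\end{equation}
Put $p=\pk(\pi)$ and $d=\des(\pi)$. The peaks are the $k$ with $L_k=R_k=1$,
while $\sum R_k=d$ and $\sum L_k=n-1-d$. So the $n$ factors are as follows:
\[
\begin{array}{c|cccc}
(L_k,R_k)&(1,1)&(0,1)&(1,0)&(0,0)\\ \hline
\text{factor}&(1+y)s&y+s&1+ys&1+y\\
\text{multiplicity}&p&d-p&n-1-d-p&p+1
\end{array}
\]
Hence
$W_\pi(y,s)=s^{p+1}(1+y)^{2p+1}(y+s)^{d-p}(1+ys)^{n-1-d-p}/(1-s)^{n+1}$,
which is the stated expression.
\end{proof}

Summing \eqref{e-std} over $\pi\in\Sym_n$ with $\cB=[2i]_y$ counts every word
of length $n$ once, so
\begin{equation}\label{e-all}
\sum_{\pi\in\Sym_n}W_\pi(y,s)=(1+y)^n\sum_{i=0}^{\infty}i^ns^i.
\end{equation}
At $y=0$, Lemma \ref{l-gaps} turns this into the classical identity
\begin{equation}\label{e-euler}
\frac{A_n(s)}{(1-s)^{n+1}}=\sum_{i=0}^{\infty}i^ns^i\qquad(n\geq1).
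\end{equation}

\section{Two-sided distributions of peaks and descents}

\subsection{The Gessel--Zhuang theorem}\label{ss-main}

For $n\geq1$, let
\[
P_n(y,z,s,t)\coloneqq\sum_{\pi\in\Sym_n}
y^{\pk(\pi)+1}z^{\ipk(\pi)+1}s^{\des(\pi)+1}t^{\ides(\pi)+1},
\]
and abbreviate
\[
Q_n\coloneqq
\frac{\left(\frac{(1+ys)(1+zt)}{(1-s)(1-t)}\right)^{n+1}
P_n\left(\frac{(1+y)^2s}{(y+s)(1+ys)},\frac{(1+z)^2t}{(z+t)(1+zt)},
\frac{y+s}{1+ys},\frac{z+t}{1+zt}\right)}{(1+y)(1+z)}.
\]
If a partition $\lambda\vdash n$ has $m_k$ parts equal to $k$, put
$l(\lambda)\coloneqq\sum_km_k$ and $z_\lambda\coloneqq\prod_kk^{m_k}m_k!$.

\begin{thm}[Gessel and Zhuang {\cite[Theorem 3.1]{GZ}}]\label{t-main}
As formal power series,
\[
\frac{1}{(1-s)(1-t)}+\sum_{n=1}^{\infty}Q_nx^n
=\sum_{i,j=0}^{\infty}
\left(\frac{(1+yx)(1+zx)}{(1-yzx)(1-x)}\right)^{ij}s^it^j.\tag{a}
\]
Moreover, for every $n\geq1$,
\[
Q_n=\sum_{\lambda\vdash n}
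\frac{\prod_{k=1}^{l(\lambda)}(1-(-y)^{\lambda_k})(1-(-z)^{\lambda_k})}
{z_\lambda}\,
\frac{A_{l(\lambda)}(s)A_{l(\lambda)}(t)}
{(1-s)^{l(\lambda)+1}(1-t)^{l(\lambda)+1}}.\tag{b}
\]
\end{thm}

\begin{proof}
By Lemma \ref{l-gaps},
\begin{equation}\label{e-Q}
Q_n=\sum_{\pi\in\Sym_n}W_\pi(y,s)W_{\pi^{-1}}(z,t).
\end{equation}
Apply Lemma \ref{l-sort} with $\cA=[2i]_y$ and $\cB=[2j]_z$. Each of the four
combinations of parities occurs for $ij$ pairs $(a,b)$, so the product is
$K^{ij}$, with $K$ as in \eqref{e-K}. Multiplying by $s^it^j$ and summing
over $i,j\geq0$ gives (a).

For (b), put $\theta_k\coloneqq(1-(-y)^k)(1-(-z)^k)$. Taking the logarithm of
each factor of $K$ gives $\log K=\sum_{k\geq1}\theta_kx^k/k$, so
\[
K^{ij}=\prod_{k=1}^{\infty}\sum_{m=0}^{\infty}
\frac{(ij\,\theta_kx^k)^m}{k^m\,m!}
=\sum_{n=0}^{\infty}x^n\sum_{\lambda\vdash n}
\frac{\theta_{\lambda_1}\cdots\theta_{\lambda_{l(\lambda)}}}{z_\lambda}\,
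i^{l(\lambda)}j^{l(\lambda)}.
\]
Insert this in (a), take the coefficient of $x^n$, and sum over $i$ and $j$
by \eqref{e-euler}.
\end{proof}

\subsection{Products of Eulerian and peak polynomials}\label{ss-prod}

Write $P_n^{\pk}(s)\coloneqq P_n(s,1,1,1)$ and
$P_n^{(\pk,\ipk)}(s,t)\coloneqq P_n(s,t,1,1)$. Let $c(n,k)$ count the
permutations of $[n]$ with $k$ cycles, and let $d(n,k)$ count those among
them whose cycles all have odd length. Note that $d(n,k)=0$ unless $n-k$ is
even.

\begin{cor}[{\cite[Theorems 3.9(c) and 3.4]{GZ}}]
For every $n\geq1$,
\begin{align*}
A_n(s,t)&=\frac{1}{n!}\sum_{k=1}^{n}c(n,k)
\bigl((1-s)(1-t)\bigr)^{n-k}A_k(s)A_k(t),\tag{a}\\
P_n^{(\pk,\ipk)}(s,t)&=\frac{1}{n!}\sum_{k=1}^{n}d(n,k)
\bigl((1-s)(1-t)\bigr)^{\frac{n-k}{2}}P_k^{\pk}(s)P_k^{\pk}(t).\tag{b}
\end{align*}
\end{cor}

\begin{proof}
We specialize as in \cite{GZ}, using the fact that $n!/z_\lambda$
permutations have cycle type $\lambda$. Part (a) is Theorem
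\ref{t-main}~(b) at $y=z=0$.

For (b), set $y=z=1$, $S=4s/(1+s)^2$, and $T=4t/(1+t)^2$. Since
$\sqrt{1-S}=(1-s)/(1+s)$, Lemma \ref{l-gaps}, \eqref{e-all}, and
\eqref{e-euler} give
\[
W_\pi(1,s)=\frac{S^{\pk(\pi)+1}}{2(1-S)^{(n+1)/2}}
\quad\text{and}\quad
\frac{2^kA_k(s)}{(1-s)^{k+1}}=\frac{P_k^{\pk}(S)}{2(1-S)^{(k+1)/2}}.
\]
The product in Theorem \ref{t-main}~(b) is now $4^{l(\lambda)}$ if all parts
of $\lambda$ are odd, and $0$ otherwise. With \eqref{e-Q}, the theorem
becomes
\[
\frac{P_n^{(\pk,\ipk)}(S,T)}{4\bigl((1-S)(1-T)\bigr)^{(n+1)/2}}
=\sum_{k=1}^{n}\frac{d(n,k)}{n!}\,
\frac{P_k^{\pk}(S)P_k^{\pk}(T)}{4\bigl((1-S)(1-T)\bigr)^{(k+1)/2}},
\]
which is (b) in the algebraically independent variables $S$ and $T$.
\end{proof}

\section{Other two-sided statistics}\label{s-other}

Lemma \ref{l-sort} holds for all alphabets, so a new statistic only calls for
a new version of \eqref{e-prod}. We give three, keeping the notation of the
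proof of Lemma \ref{l-gaps}. Each series below is defined for $\pi\in\Sym_n$
with $n\geq1$, and is taken to be $1/(1-s)$ for the empty permutation.

\subsection{Left peaks and descents}

Let $\lpk(\pi)$ be the number of peaks of the sequence
$0,\pi(1),\dots,\pi(n)$, and put
\[
W^{\lpk}_\pi(y,s)\coloneqq\frac{(1+ys)^n}{(1-s)^{n+1}}
\left(\frac{(1+y)^2s}{(y+s)(1+ys)}\right)^{\lpk(\pi)}
\left(\frac{y+s}{1+ys}\right)^{\des(\pi)}.
\]

\begin{thm}[{\cite[Theorems 4.1 and 4.2]{GZ}}]\label{t-lpk}
The following identities hold:
\begin{align*}
\sum_{n=0}^{\infty}x^n\sum_{\pi\in\Sym_n}
W^{\lpk}_\pi(y,s)W^{\lpk}_{\pi^{-1}}(z,t)
&=\sum_{i,j=0}^{\infty}
\frac{(1+yx)^{i(j+1)}(1+zx)^{(i+1)j}}{(1-yzx)^{ij}(1-x)^{(i+1)(j+1)}}s^it^j,
\tag{a}\\
\sum_{n=0}^{\infty}x^n\sum_{\pi\in\Sym_n}
W^{\lpk}_\pi(y,s)W_{\pi^{-1}}(z,t)
&=\sum_{i,j=0}^{\infty}
\frac{(1+yx)^{ij}(1+zx)^{(i+1)j}}{(1-yzx)^{ij}(1-x)^{(i+1)j}}s^it^j.\tag{b}
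\end{align*}
\end{thm}

\begin{proof}
Adjoin the letter $0$, with weight $1$, to $[2i]_y$. The bound $g_0\geq1$
becomes $g_0\geq\delta_1$, so in \eqref{e-prod} the leading factor $s$
disappears and $L_1$ becomes $1$. With $p=\lpk(\pi)$, the four multiplicities
are now $p$, $d-p$, $n-d-p$, and $p$. Hence
$\sum_iF_\pi(\{0\}\cup[2i]_y)s^i=W^{\lpk}_\pi(y,s)$. Apply Lemma \ref{l-sort}
with $\cA=\{0\}\cup[2i]_y$, taking $\cB=\{0\}\cup[2j]_z$ for (a) and
$\cB=[2j]_z$ for (b).
\end{proof}

\subsection{Up-down runs}

Let $\udr(\pi)$ be one more than the number of changes of direction in the
sequence $0,\pi(1),\dots,\pi(n)$, and put
\[
W^{\udr}_\pi(s)\coloneqq
\frac{(2s)^{\udr(\pi)}(1+s^2)^{n-\udr(\pi)}}{2(1-s)^2(1-s^2)^{n-1}}.
\]
The next formula becomes \cite[Theorem 5.1]{GZ} when its right-hand side is
split according to the parities of $l$ and $m$.

\begin{thm}
The following identity holds:
\[
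\sum_{n=0}^{\infty}x^n\sum_{\pi\in\Sym_n}
W^{\udr}_\pi(s)W^{\udr}_{\pi^{-1}}(t)
=\sum_{l,m=0}^{\infty}
\frac{(1+x)^{\lfloor lm/2\rfloor}}{(1-x)^{\lceil lm/2\rceil}}s^lt^m.
\]
\end{thm}

\begin{proof}
Let $\cA_m=\{0,\dots,m-1\}$, with all weights $1$. Exactly
$\lceil lm/2\rceil$ pairs in $\cA_l\times\cA_m$ have even sum, so by Lemma
\ref{l-sort} it suffices to show that
$\sum_mF_\pi(\cA_m)s^m=W^{\udr}_\pi(s)$.

For $m=2i+1$ we have the alphabet of Theorem \ref{t-lpk} at $y=1$, with
$L_1=1$ and $R_n=0$. For $m=2i$ the bound $g_n\geq0$ also changes, to
$g_n\geq1-\delta_n$, so $L_1=R_n=1$. Replacing $s$ by $s^2$, we find that the
odd and the even values of $m$ each contribute
\[
\frac{s^{1-R_n}}{(1-s^2)^{n+1}}\prod_{k=1}^{n}\bigl(s^{2L_k}+s^{2R_k}\bigr)
=\frac{s}{(1-s^2)^{n+1}}\prod_{k=1}^{n}\phi_k,
\]
where $\phi_k=2s$ if $L_k=R_k$ and $\phi_k=1+s^2$ otherwise. Here we used
$s^{2L_k}+s^{2R_k}=s^{L_k+R_k-1}\phi_k$ and $\sum_k(L_k+R_k-1)=R_n$. Exactly
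$\udr(\pi)-1$ indices $k<n$ have $L_k=R_k$, and $\phi_n$ is $2s$ in one
contribution and $1+s^2$ in the other. The total is
\[
\frac{s(1+s)^2(2s)^{\udr(\pi)-1}(1+s^2)^{n-\udr(\pi)}}{(1-s^2)^{n+1}}
=W^{\udr}_\pi(s).\qedhere
\]
\end{proof}

\subsection{Major index}

Let $\maj(\pi)$ be the sum of the descents of $\pi$, and put
\[
W^{\maj}_\pi(q,s)\coloneqq
\frac{q^{\maj(\pi)}s^{\des(\pi)}}{(1-s)(1-qs)\cdots(1-q^ns)}.
\]
Only even letters are needed here, and the argument reduces to the classical
one with bipartite partitions.

\begin{thm}[Garsia and Gessel \cite{GG}]
The following identity holds:
\[
\sum_{n=0}^{\infty}x^n\sum_{\pi\in\Sym_n}
W^{\maj}_\pi(q,s)W^{\maj}_{\pi^{-1}}(r,t)
=\sum_{i,j=0}^{\infty}s^it^j\prod_{k=0}^{i}\prod_{l=0}^{j}
\frac{1}{1-xq^kr^l}.
\]
\end{thm}

\begin{proof}
Let $\mathcal E_i(q)=\{0,2,\dots,2i\}$, where the letter $2h$ has weight
$q^{i-h}$. Every $\delta_k$ is $0$, so the bounds are $g_k\geq1$ at descents
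and $g_k\geq0$ elsewhere. Since $i-h_k=g_k+\cdots+g_n$, the weight of a word
multiplied by $s^i$ is $\prod_{k=0}^{n}(q^ks)^{g_k}$. Hence
$\sum_iF_\pi(\mathcal E_i(q))s^i=W^{\maj}_\pi(q,s)$. Now apply Lemma
\ref{l-sort} to $\mathcal E_i(q)$ and $\mathcal E_j(r)$.
\end{proof}

\end{document}
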